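\documentclass[fleqn,twoside]{article}
\usepackage{amsmath,amssymb}

\newcommand{\sbb}{\sigma_{b\bar b}}
\newcommand{\Br}{{\cal B}}
\newcommand{\Emax}{E_{\rm max}}
\newcommand{\re}{\mathop{\rm Re}}

\title{The total $b$-quark production cross section at the LHC\\
without a production model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Total $b$-quark cross sections at the LHC are obtained by extrapolation with a
model of production. We derive an exact sum rule which replaces the
extrapolation by a measurement. The yield of decay electrons lost beyond the
edge of a detector is fixed by the impact parameters of the electrons seen at
the edge, for any spectrum of unpolarized hadrons. We also find exactly which
hadrons remain measurable above a $P_T$ threshold. For a single decay law and a
threshold of 0.2~GeV at the edges of ALICE and LHCb, they fill the whole phase
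space at 13~TeV. No data are analysed.
\end{abstract}

\section{Introduction}
Beauty production is a basic test of perturbative QCD at the LHC, and its
simplest observable is the total cross section $\sbb$. The
review~\cite{Sherstnev}, written before the first collisions, set out two
tasks: better calculations, and a measurement of $\sbb$ that exploits the
complementary acceptances of the detectors. The first has largely been carried
out. The second has been solved only with the help of the first: the unobserved
phase space is filled in by the same kind of calculation that the result is
meant to test.

We show that this is not necessary. Let $\sigma_h$ be the total cross section
of a weakly decaying hadron $h$ and its antiparticle, so that
$\sbb=\frac12\sum_h\sigma_h$ over the $b$-hadrons. Let $\sigma_e$ be the cross
section of its decay electrons. Then in $pp$ collisions, for any $\eta_0>0$,
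\begin{equation}
\sigma_h\tanh\eta_0=\frac{\sigma_e(|\eta|<\eta_0)}{\Br}
+\frac{2}{C_1}\left[\frac{d\sigma_e}{d\eta}
\left\langle\frac{z_0}{E}\right\rangle\right]_{\eta=\eta_0}.
\label{main}
\end{equation}
Here $z_0$ is the signed longitudinal impact parameter of the electron and $E$
is its energy. The constants $\Br$ and $C_1$ describe the decay at rest. No PDF,
scale, fragmentation function or factorization theorem enters.

Section~2 proves Eq.~(\ref{main}) and extends it to mixtures of beauty and
charm. Section~3 shows that the channels behind the best present values cannot
give such a result. Sections~4 and~5 deal with $P_T$ thresholds. The advance is
in the method: we give no new numerical value of $\sbb$.

\section{Theoretical methods}
Two kinds of tools can relate a visible cross section to the total one. The
first kind calculates the production spectrum. After FONLL~\cite{FONLL} came
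NNLO predictions~\cite{Catani,dEnterria}, NNLL resummation of the mass
logarithms~\cite{Czakon} and NNLO event generation~\cite{Mazzitelli,Gauld}.

The second kind uses decay kinematics only. The closest work known to us is by
Kawabata et al.~\cite{Kawabata}. They construct averages of the lepton energy,
such as $\langle 1/E^2\rangle$, which do not depend on the velocity of an
unpolarized parent. These averages run over the full solid angle, so acceptance
cuts still have to be corrected by simulation. The weak dependence of impact
parameters on the boost is also familiar, from lifetime
measurements such as~\cite{ALEPH}. We combine the two ideas into identities that
are local in angle. The mathematics is a two-dimensional Gauss law, as in the
mass estimators of weak lensing~\cite{lensing}. The case $m=0$ below is an
instance of the Lorentz covariance of energy-weighted fluxes~\cite{detectors}.
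We have not found the identities with $m\ge1$, or their use for total cross
sections, in the literature.

We neglect the electron mass and assume that $h$ is produced at the primary
vertex, taken as the origin, and decays isotropically. Isotropy is exact for
spinless mesons. For baryons it means no polarization, in agreement with the
$\Lambda_b$ data~\cite{pol}. Any decay chain is allowed, including $b\to c\to e$.

An electron is created at the space-time point $x$ with momentum
$p=E(1,{\bf n})$. The direction ${\bf n}$ has angles $\theta,\phi$, and
$\zeta=\cos\theta=\tanh\eta$. We combine its two impact parameters into
\[
\xi=-{\bf x}\cdot({\bf e}_\theta+i{\bf e}_\phi)=z_0\sin\theta+i\,d_0 .
\]
The observables are the moments
\begin{equation}
O_m(\eta)=\frac{d\sigma_e}{d\eta}\,
\big\langle P_T^{\,m-2}\re\xi^m\big\rangle ,\qquad m=0,1,2,\dots
\end{equation}
In particular $O_1=(d\sigma_e/d\eta)\langle z_0/E\rangle$.

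Let $u$ be the four-velocity of $h$, $E_*=u\cdot p$ the electron energy in its
rest frame, and $\delta=x\cdot p/E_*>0$. Let $\Br$ be the mean number of
electrons per decay, and define
\begin{equation}
C_m=\Big\langle\sum_{e}E_*^{\,m-2}\,\delta^m\Big\rangle ,
\end{equation}
where the sum is over the electrons of one decay. These constants are finite
for semileptonic spectra, which vanish like $E_*^2$ at small $E_*$. For a direct
decay $\delta$ is the proper time, and
$C_m=\Br\,m!\,\tau^m\langle E_*^{m-2}\rangle$, with $\tau$ the lifetime.
Finally, let $F(\eta)=\sigma_e(\eta'>\eta)/\Br$.

\medskip\noindent{\bf Statement 1.} {\it For any production spectrum and any
$\eta$ one has $O_0=C_0\sigma_h/2$ and
\begin{equation}
F(\eta)=\frac{O_1(\eta)}{C_1}+\frac{1-\zeta}{2}\,\sigma_h .
\label{gauss}
\end{equation}
More generally, for $m\ge1$,}
\begin{equation}
O_m=\frac{C_m(1-\zeta^2)^m}{2\,(m-1)!}\,
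\frac{d^{\,m-1}}{d\zeta^{\,m-1}}\,
\frac{2F-(1-\zeta)\sigma_h}{1-\zeta^2}.
\label{tower}
\end{equation}

\noindent{\it Proof.} All the equations are linear in the spectrum, so it is
enough to take one hadron. Choose its azimuth to be zero and put
\begin{align*}
D&=u^0-{\bf u}\cdot{\bf n}=u^0-u_z\cos\theta-u_T\sin\theta\cos\phi ,\\
U&={\cal D}D=u_z\sin\theta-u_T\cos\theta\cos\phi+iu_T\sin\phi ,
\end{align*}
where ${\cal D}=\partial_\theta+(i/\sin\theta)\,\partial_\phi$. Then $E=E_*/D$.
By aberration the electron directions are distributed as $d\Omega/(4\pi D^2)$.

{\it 1) The decay average.} Let $k=(1,{\bf n})$,
$\boldsymbol\epsilon_1=-{\bf e}_\theta$ and
$\boldsymbol\epsilon_2=-{\bf e}_\phi$. The vectors
$e_a=(0,\boldsymbol\epsilon_a)+k\,({\bf u}\cdot\boldsymbol\epsilon_a)/D$ are
orthonormal, and orthogonal to $u$ and $k$. Expand
$x=\delta u+\alpha k+\beta_1e_1+\beta_2e_2$. Contraction with $k$ confirms that
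the first coefficient is $\delta$. Projection on $\boldsymbol\epsilon_a$ gives
\begin{equation}
\xi=\delta\,U+\beta ,\qquad \beta=\beta_1+i\beta_2 ,
\label{xi}
\end{equation}
where $\beta$ is the impact parameter in the rest frame. By isotropy, the
distribution of $(E_*,\delta,|\beta|)$ does not depend on the direction, and the
phase of $\beta$ is uniform and independent of the rest. So $\xi^m$ averages to
$\delta^mU^m$. Using $d\Omega=\sin^2\theta\,d\eta\,d\phi$ and
$P_T=E_*\sin\theta/D$, we find per hadron
\begin{equation}
O_m=\tfrac12\,C_m(1-\zeta^2)^m\,\overline{w^m},\qquad
w=\frac{U}{D\sin\theta}.
\label{Ow}
\end{equation}
The bar is the average over $\phi$, which is real by the symmetry
$\phi\to-\phi$. This proves the case $m=0$.

{\it 2) The Gauss law.} On the unit sphere $\nabla^2D=2(u^0-D)$, and $u^2=1$
gives
\begin{equation}
|\nabla D|^2=|U|^2=2u^0D-D^2-1 .
\label{shell}
\end{equation}
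It follows that
\[
\nabla^2\ln D=\frac1{D^2}-1 .
\]
Integrate this over the cone $\theta'<\theta$. The left side gives the flux
$2\pi(1-\zeta^2)\overline w$. The right side gives $4\pi f-2\pi(1-\zeta)$, where
$f$ is the fraction of the electrons inside the cone. Hence
\begin{equation}
\overline w=\frac{2f-(1-\zeta)}{1-\zeta^2},
\label{wbar}
\end{equation}
and Eq.~(\ref{Ow}) with $m=1$ becomes Eq.~(\ref{gauss}).

{\it 3) Higher moments.} Differentiation gives ${\cal D}U=U\cot\theta$, and so
${\cal D}w=-w^2\sin\theta$. Multiply by $mw^{m-1}$ and average over $\phi$. The
$\phi$ derivative drops out, which leaves
$d\,\overline{w^m}/d\zeta=m\,\overline{w^{m+1}}$. With Eqs.~(\ref{Ow})
and~(\ref{wbar}) this gives Eq.~(\ref{tower}). \hfill$\Box$
\medskip

Subtracting Eq.~(\ref{gauss}) at two values of $\eta$, we see that any window
determines the total cross section:
\begin{equation}
\frac{\zeta_2-\zeta_1}{2}\,\sigma_h=
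\frac{\sigma_e(\eta_1<\eta<\eta_2)}{\Br}+\frac{O_1(\eta_2)-O_1(\eta_1)}{C_1}.
\label{window}
\end{equation}
In $pp$ collisions $O_1$ is odd in $\eta$, and Eq.~(\ref{main}) follows. Two
limits show how Eq.~(\ref{window}) works. A hadron at rest has $O_1=0$ and is
counted by the first term. A very fast hadron along the beam sends almost no
electrons into the window. These few are soft and have a large $z_0$, so that
$O_1/C_1\to(1+\zeta)/2$, and the second term counts the hadron in full.

The moments are insensitive to two experimental effects. Electrons from the
primary vertex do not contribute for $m\ge1$. An unbiased error on $z_0$ leaves
$O_1$ unchanged, and an error on $\xi$ with a uniform phase leaves every $O_m$
unchanged.

A real sample contains several species, among them prompt charm. Inside a window
their yields are the subject of an ordinary fiducial measurement. The higher
moments then separate the species outside it.

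\medskip\noindent{\bf Statement 2.} {\it Consider $K$ species whose matrix
$C_{h,m}$, $m=1,\dots,K$, is invertible. Suppose that $d\sigma_e/d\eta$ is known
for each species in a window $\eta_1<\eta<\eta_2$. Then the moments
$O_1,\dots,O_K$ of the mixed sample in that window determine every $\sigma_h$.}

\medskip\noindent{\it Proof.} Write $F_h=X_h+Y_h(\eta)$, where
$X_h=F_h(\eta_2)$ is unknown and $Y_h$ is known. Insert this in
Eq.~(\ref{tower}) and use
\[
\frac{2X_h-(1-\zeta)\sigma_h}{1-\zeta^2}
=\frac{X_h}{1-\zeta}-\frac{\sigma_h-X_h}{1+\zeta}.
\]
After the known terms with $Y_h$ are subtracted, the $m$-th moment equals
\begin{equation}
\frac12\sum_hC_{h,m}\left[X_h(1+\zeta)^m+(\sigma_h-X_h)(\zeta-1)^m\right].
\label{species}
\end{equation}
The two functions of $\zeta$ are linearly independent. So $\sum_hC_{h,m}X_h$ and
$\sum_hC_{h,m}\sigma_h$ are known for each $m$, and it remains to invert the
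matrix. \hfill$\Box$
\medskip

In a forward window the second function in Eq.~(\ref{species}) is smaller than
the first by $e^{-2m\eta}$, so the moments essentially measure the lost yields
$X_h$. Each step in $m$ multiplies a species by roughly $\tau E_*$. This favours
beauty over $D^+$, the longest-lived charm hadron, by a factor of about four.

\section{LHC: results and lessons}
At 13~TeV LHCb obtains $\sbb=495\pm2\pm52~\mu$b from non-prompt
$J/\psi$~\cite{LHCb}. The extrapolation factor, 5.2, comes from PYTHIA and has
no uncertainty assigned. ALICE obtains $541\pm45\pm69^{+10}_{-12}~\mu$b with a
FONLL factor of $4.63^{+0.09}_{-0.11}$, and reduces the factor by a combination
with LHCb~\cite{ALICE}. The most precise value we know is
$499.8\pm39.6~\mu$b~\cite{Bai}. It comes from a Bayesian unfolding of $D^0$ data
at $|y|<0.5$ and $J/\psi$ data at $2<y<4.5$, with a FONLL prior. A recent
compilation is given in~\cite{dEnterria}.

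No treatment of these data can remove the model. Let a parent of mass $M$ decay
to a daughter of mass $\mu$, with transverse masses $M_T$ and $\mu_T$. Since
$M_T\mu_T-P_T^hP_T\ge M\mu$, their rapidity difference obeys
\[
M\mu\cosh\Delta y\le M_T\mu_T\cosh\Delta y-P_T^hP_T\le ME_*
\le\tfrac12(M^2+\mu^2).
\]
Thus $|\Delta y|\le\ln(M/\mu)$, which is below 0.54 for $B\to J/\psi$ and 1.05
for $B\to D^0$. A $B$ meson with $|y|>5.04$ contributes to none of the data
above, although kinematics allows $|y|$ up to 7.8. Spectra which differ only
there give identical data. So these data set no upper limit on $\sbb$, and in an
unfolding the content of that region comes from the prior and the simulation.

This does not mean that the published values are wrong. It means that their
extrapolation errors are conditional on the model. To reach all rapidities one
needs a light daughter.

\section{CMS/ATLAS and ALICE strategies}
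Statement~1 includes electrons of all $P_T$, and distant hadrons enter it
through soft ones. We now find what survives a cut $P_T>P_0$. With
$\gamma=M_T/M$, define
\[
\kappa=\frac{E_*}{P_T}=\frac{D}{\sin\theta}
=\gamma\cosh(y-\eta)-\sqrt{\gamma^2-1}\,\cos\phi .
\]
Here and in Statement~4 we consider one decay law. This means one species, or
all $b$-hadrons in the spectator approximation, where they decay alike. Let
$\Emax$ be the endpoint of $E_*$. All moments of $\delta$ and $\beta$ are finite
because the decay times are exponential.

\medskip\noindent{\bf Statement 3.} {\it The joint distribution of $P_T$ and
$\xi$ for electrons with $P_T>P_0$ in one direction ${\bf n}$ depends only on
the hadron spectrum in the region $\kappa<\Emax/P_0$. It determines the spectrum
in that region uniquely.}

\medskip\noindent{\it Proof.} The first part follows from $P_T=E_*/\kappa$. For
the second we use Titchmarsh's theorem~\cite{Titchmarsh}: if two non-zero finite
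measures on the line have supports bounded below, the lower end of the support
of their convolution is the sum of their lower ends.

Let $d\sigma$ be a signed spectrum, of bounded support, which gives zero data.
Let $\nu_{ij}$ be the distribution of $\ln\kappa$ with the weight
$U^iU^{*j}D^{-2}d\sigma$. Let $k_n$ be the distribution of $-\ln E_*$ with the
weight $\delta^n$. Since $\delta>0$, the support of $k_n$ starts at $-\ln\Emax$.
We show by induction on $i+j$ that $\nu_{ij}$ vanishes for $\kappa<\Emax/P_0$.

By Eq.~(\ref{xi}), the distribution of $-\ln P_T$ with the weight
$\xi^i\xi^{*j}$ is $\nu_{ij}*k_{i+j}/4\pi$, plus terms with $|\beta|^{2l}$,
$l\ge1$, which contain $\nu_{i-l,j-l}$. These terms are absent for $i=j=0$.
Otherwise they vanish for $P_T>P_0$ by the induction hypothesis. So
$\nu_{ij}*k_{i+j}$ vanishes below $-\ln P_0$, and by Titchmarsh's theorem
$\nu_{ij}$ vanishes below $\ln(\Emax/P_0)$.

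Hence $D^{-2}d\sigma$ annihilates every polynomial in $U,U^*$ multiplied by a
continuous function of $\kappa$ supported in the region. By Eq.~(\ref{shell}),
$\kappa$ and $U$ determine $u$. The Weierstrass theorem then gives $d\sigma=0$
in the region. \hfill$\Box$
\medskip

For a detector with full azimuthal coverage, a hadron is therefore measurable
from pseudorapidity $\eta$ exactly when
\begin{equation}
\kappa_{\rm min}\equiv\gamma\cosh(y-\eta)-\sqrt{\gamma^2-1}<\Emax/P_0 .
\label{reach}
\end{equation}
For $B$ mesons $\Emax$ is at least 2.3~GeV, the $b\to c$ endpoint, and at most
$M/2=2.64$~GeV. Lepton thresholds of 3~GeV or more, as planned for CMS and ATLAS
in~\cite{Sherstnev}, are blind to hadrons with $P_T^h=0$.

The central detectors complement each other in a precise sense. Take CMS/ATLAS
electrons with $|\eta|\le2.5$ and $P_0=25$~GeV. For $|y|\le2.5$ and
$\gamma\ge6$, the choice $\eta=y$ gives
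$\kappa_{\rm min}\le6-\sqrt{35}<2.3/25$. ALICE has measured heavy-flavour
electrons at $|\eta|\le0.8$ down to $P_0=0.2$~GeV~\cite{ALICEe}, for which
$\Emax/P_0\ge11.5$. For $|y|\le2.5$ we can then choose $|y-\eta|\le1.7$. Since
$\kappa_{\rm min}$ is convex in $\gamma$, for $1\le\gamma\le6$ it is at most
$6\cosh1.7-\sqrt{35}<11.1$. Together the detectors cover $|y|\le2.5$ at all
$P_T^h$.

\section{LHCb strategy}
Suppose that LHCb measures electrons at $2\le\eta\le4.9$ with $P_0=1$~GeV,
lowered to 0.2~GeV for $\eta\ge4.5$. The latter means momenta above 9~GeV.

\medskip\noindent{\bf Statement 4.} {\it Take $\sqrt s=13$~TeV, one decay law,
and the three acceptances above. For every $\varepsilon>0$ there is an electron
weight $W({\bf n},P_T,\xi)$, zero outside the acceptances, such that
\[
\Big|\int W\,d\sigma_e-\sigma_h\Big|\le\varepsilon\,\sigma_h
\]
for every kinematically allowed spectrum that is symmetric in azimuth and under
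$y\to-y$.}

\medskip\noindent{\it Proof.} We first check Eq.~(\ref{reach}) for all $y\ge0$.
The range $y\le2.5$ was treated above. For $2.5\le y\le4.9$ take $\eta=y$, which
gives $\kappa_{\rm min}\le1<2.3$. For $y\ge4.9$ take $\eta=4.9$. Energy
conservation gives $\gamma\cosh y\le\sqrt s/2M<1232$, and so
\[
\kappa_{\rm min}\le\tfrac12\gamma e^{y-\eta}
+\big(\tfrac12\gamma-\sqrt{\gamma^2-1}\big)
\le1232\,e^{-4.9}+\tfrac12<9.7<11.5 .
\]

Now consider weights which are polynomials in $\xi,\xi^*$, with continuous
coefficients of compact support in the acceptances. Call the mean total weight
per hadron, averaged over the two symmetries, the response $R_W$. It is a
continuous function on the compact allowed set of $(|y|,P_T^h)$. The responses
form a linear space. Suppose that the constant 1 is not in its uniform closure.
By the Hahn--Banach and Riesz theorems there is then a symmetric signed spectrum
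of non-zero total mass which annihilates every $R_W$. By continuity in ${\bf n}$
it gives zero data in each direction of the acceptances. By Statement~3 and the
coverage just shown, it vanishes. This is a contradiction, so some $W$ has
$|R_W-1|\le\varepsilon$ everywhere. \hfill$\Box$
\medskip

The forward threshold cannot be raised much. A meson with $P_T^h=0$ at the
kinematic limit has $\kappa>9.19$ for all $\eta\le4.9$. It is invisible for
$P_0\ge0.29$~GeV, and the statement then fails.

Statement~4 does not display the weight. For the boundary term $O_1$ a simple
explicit weight is available. Multiply $z_0/E$ by
\begin{equation}
V(P_T)=\begin{cases}
0, & P_T<P_0,\\
36/13, & P_0<P_T<\frac32P_0,\\
4/13, & \frac32P_0<P_T<2P_0,\\
1, & P_T>2P_0 .
\end{cases}
\label{V}
\end{equation}
To get a number we use direct electrons with the free-quark
spectrum~\cite{MW},
\begin{equation}
\frac{d\Gamma}{dt}\propto2t^2\left[3-2t-3\rho-\frac{3\rho^2}{(1-t)^2}
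+\frac{(3-t)\rho^3}{(1-t)^3}\right],\qquad t=\frac{2E_*}{m_b}<1-\rho ,
\label{spec}
\end{equation}
with $m_b=4.8$~GeV and $\rho=m_c^2/m_b^2=0.06$. An experiment would use the
measured spectrum in the same formulae.

\medskip\noindent{\bf Statement 5.} {\it Take $P_0=0.2$~GeV, the
spectrum~(\ref{spec}), and a hadron with
$M_T\cosh(y-\eta)+P_T^h\le4.8M$. With the weight~(\ref{V}), its contribution to
$O_1/C_1$ differs from the value without a threshold by less than $0.012$.}

\medskip\noindent{\it Proof.} By Eq.~(\ref{Ow}) the contribution without a
threshold is the $\phi$ average of $\re U/2\kappa$. The weight inserts the
factor
\[
g(\kappa)=\langle V(E_*/\kappa)/E_*\rangle\,/\,\langle1/E_*\rangle .
\]
Put $v=\gamma\sinh(y-\eta)$. Then $\re U=v+\zeta\kappa$ and
$\overline{1/\kappa}=(1+v^2)^{-1/2}$, so the average of $|\re U|/2\kappa$ is
less than 1. It is enough to bound $|g-1|$ for $\kappa\le4.8$.

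The integral of Eq.~(\ref{spec}) from 0 to $t$ with the weight $1/t$ is
\begin{align*}
I(t)&=3(1-\rho)t^2-\tfrac43t^3-6\rho^2P(t)+2\rho^3Q(t),\\
P(t)&=\frac{t}{1-t}+\ln(1-t),\qquad Q(t)=\frac{t}{(1-t)^2}+\ln(1-t),
\end{align*}
and $I(1-\rho)=1.218$. With $t=2P_0\kappa/m_b\le0.4$ we have
\[
g=1-\frac{L[I]}{I(1-\rho)},\qquad
L[I]=\frac{36\,I(t)-32\,I(3t/2)+9\,I(2t)}{13}.
\]
The operation $L$ multiplies $t^n$ by
$\frac{36}{13}[1-2(3/2)^{n-2}+2^{n-2}]$. This is zero for $n=2,3$ and, by
convexity, positive for $n\ge4$. The series of $P$ and $Q$ start at $t^2$ and
have positive coefficients. So $L[P]$ and $L[Q]$ are non-negative and
increasing, and at $t=0.4$ they equal 0.650 and 7.42. It follows that
$-0.003<g-1<0.012$. \hfill$\Box$
\medskip

With a plain cut, $g$ would fall to 0.70 in the same range. At $\eta=4.9$ the
condition of Statement~5 extends to $y=7.1$, 6.5 and 5.6 for $P_T^h=0$, 5 and
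10~GeV. Other hadrons enter with a calculable response. This can be corrected
with data where their spectrum is measured; elsewhere it is a residual model
dependence of this simple weight. The fiducial term of Eq.~(\ref{main}) needs
its own threshold correction.

The signal statistics are not an obstacle. Measure $O_1/C_1$ with direct
electrons, without a threshold, in a narrow slice $\Delta\eta$. For $N$ produced
hadrons, the average in step~1 applied to $(z_0/E)^2$ gives the Poisson variance
\[
\frac{N}{\Br\,\Delta\eta}\,
\frac{\langle E_*^{-2}\rangle}{\langle E_*^{-1}\rangle^2}\,
\big\langle u_z^2\sin^2\theta+\tfrac12\zeta^2u_T^2\big\rangle .
\]
The ratio of moments is 1.44 for Eq.~(\ref{spec}). At $\eta=4.9$ the last factor
is below 340 for any allowed spectrum with r.m.s.\ $P_T^h$ under 10~GeV. For
$\Br=\Delta\eta=0.1$, the boundary term in Eq.~(\ref{main}) then has an error
below $450\,\sigma_h/\sqrt N$. This is 0.14\% of $\sigma_h$ for $N=10^{11}$,
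about 100~pb$^{-1}$, at full efficiency and without background.

Three problems remain open. {\it 1)} We have no bound on the variance of the
weight in Statement~4 as $\varepsilon\to0$. {\it 2)} Statement~2 treats mixtures
without a threshold and needs the fiducial yield of each species, while
Statement~4 treats thresholds for one decay law. We have not proved the combined
case. {\it 3)} Soft displaced electrons also come from photon conversions and
kaon decays, and the charm cross section is some 30 times that of beauty. Only a
detector study can show whether the total error can be brought below the present
8\%.

\section{Conclusions}
The best present values of $\sbb$ rest on data which cannot bound it without a
production model. We have shown that the energies and impact parameters of decay
electrons determine it without one. Equation~(\ref{main}) replaces the
extrapolation factor by a boundary term that can be measured. It holds for any
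spectrum of unpolarized hadrons, includes cascade decays, and is unaffected by
an unbiased impact-parameter resolution.

With thresholds, Eq.~(\ref{reach}) gives the exact reach of each detector. This
sharpens the complementarity stressed in~\cite{Sherstnev}: for one decay law,
and with electrons down to 0.2~GeV at the edges of ALICE and LHCb, the LHC
experiments together leave no part of the 13~TeV phase space unconstrained. The
natural first measurement is $\langle z_0/E\rangle$ at the forward edge of LHCb.
It would test the calculations at rapidities where no $b$-hadron can be
reconstructed.

\end{document}
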